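# Summation and convergence of the perturbation series in higher-spin theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed homotopy formulae of Didenko, Misuna and Vasiliev solve the $4d$ higher-spin equations around $AdS_4$ one order at a time. We extend them to arbitrary flat higher-spin backgrounds and to a family of shifted homotopies. For one member of the family we sum the whole nonlinear series in closed form. We prove that it converges geometrically, with an explicit bound on the radius, when the Weyl zero-form is a superposition of plane waves with real spinor momenta. For complex momenta it can diverge at every amplitude. As an application, every finite jet of a free zero-form on $AdS_4$ is realized by a convergent family of exact local solutions of the complexified equations.

## 1 Introduction

Four-dimensional higher-spin (HS) gauge theory, the conjectured holographic dual of vector models [1], is defined by the generating equations of [2]. Its vertices appear only after auxiliary spinors $Z$ have been eliminated. This is done by homotopy integration, order by order in the Weyl zero-form $C$.

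Didenko, Misuna and Vasiliev [3] shortened this procedure. For the $AdS_4$ vacuum and the conventional homotopy, they inverted the full covariant derivative by a single integral. The nonlinear problem remained a recursion, iterated once for each power of $C$.

Shifted [4, 5], limiting [6] and differential [7] homotopies were introduced later to control locality. The linear order in a general HS background was analyzed in [5, 8]. Explicit computations along these lines have reached the second order in the coupling (see [9]). Outside the generating system of [2], all vertices are known for the chiral theory [10], and quartic vertices of the full theory were recently proposed in [11].

The closest all-order results are the integrating flow of Prokushkin and Vasiliev [12], the vertices and Lax pair of Sharapov and Skvortsov [13], and the factorized-gauge solutions reviewed in [14]. For general data these are formal series. The regularity theorem of [12] makes each order finite but says nothing about the sum, and the choice of functional classes is still under study [15]. We know of no proof of convergence for the homotopy expansion of the full equations.

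In this paper we first extend the formulae of [3] to all flat HS backgrounds (Theorem 1). We then solve the nonlinear recursion in closed form for the homotopy centred at $Z=Y$ (Theorem 2) and prove convergence (Theorem 3). Finally we construct exact solutions near $AdS_4$ (Theorem 4).

Section 4 generalizes the similarity transformation of [3]. The vacua of Section 5.1 are taken from [12]. The idea of trading their mass parameter for a field underlies [12, 13], and our vertices have the structure of those in [13]. The new points are the formulae for general backgrounds, the closed solution of the homotopy recursion for all master fields, and the estimates.

## 2 4*d* Nonlinear Higher-Spin Equations

We use the conventions of [3]: $Y=(y,\bar y)$, $Z=(z,\bar z)$, $u_\alpha=u^\beta\epsilon_{\beta\alpha}$, $uv=u_\alpha v^\alpha$, and

$$(f*g)(Z,Y)=\int d^4U\,d^4V\,f(Z+U,Y+U)\,g(Z-V,Y+V)\,e^{iU_AV^A}.\tag{2.1}$$

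It follows that

$$\begin{aligned}Y_A*f&=(Y_A+i\partial_{Y^A}-i\partial_{Z^A})f,& f*Y_A&=(Y_A-i\partial_{Y^A}-i\partial_{Z^A})f,\\ [Z_A,f]&=-2i\partial_{Z^A}f,&(Z-Y)_A*f&=(Z-Y)_Af.\end{aligned}\tag{2.2}$$

All brackets, powers and inverses of fields refer to the star product.

The Klein operator $k$ squares to one and anticommutes with $y$, $z$ and $\theta^\alpha=dz^\alpha$. The operator $\bar k$ acts in the same way on dotted variables. With $\varkappa=e^{izy}$, the two-form $\gamma=\theta_\alpha\theta^\alpha\varkappa k$ and its dotted partner $\bar\gamma$ are central. Put $\Gamma=-i(\eta\gamma+\bar\eta\bar\gamma)$.

The unknowns are a zero-form $B$, a space-time one-form $W$ and a one-form $S$ linear in $\theta$. The equations of [2] are

$$S*S=-i\theta_A\theta^A+B*\Gamma,\qquad [S,B]=0,\qquad \mathrm d_XS+\{W,S\}=0,\tag{2.3}$$

$$R_B:=\mathrm d_XB+[W,B]=0,\qquad R_W:=\mathrm d_XW+W*W=0.\tag{2.4}$$

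We treat $\eta$ and $\bar\eta$ as independent complex numbers of modulus at most one, and impose no reality conditions.

## 3 Perturbative Analysis

Write $S=Z_A\theta^A+A$ and $\mathrm d=-2i\theta^A\partial_{Z^A}$. Fix a number $\lambda$, use $\zeta=Z+\lambda Y$ and $Y$ as independent variables, and define

$$\iota=\zeta^A\frac{\partial}{\partial\theta^A},\qquad \mathrm d^*f=\frac i2\int_0^1\frac{dt}{t}\,(\iota f)(t\zeta,Y,t\theta),\qquad \pi f=f|_{\zeta=\theta=0}.\tag{3.1}$$

This is a shifted homotopy [4], with $\lambda=0$ the conventional one. It obeys

$$\{\mathrm d,\mathrm d^*\}=1-\pi,\qquad \mathrm d^*\iota=\pi\iota=\mathrm d^*\pi=\pi\mathrm d=0.\tag{3.2}$$

In the gauge $\iota A=0$, with $\omega=\pi W$ and $C=\pi B$, equations (2.3) give the recursion

$$A=\mathrm d^*(B*\Gamma-A*A),\qquad B=C-\mathrm d^*[A,B],\qquad W=\omega-\mathrm d^*\{A,W\}.\tag{3.3}$$

It has a unique solution as a formal series in $C$. The unfolded field equations are

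$$\pi R_B=0,\qquad \pi R_W=0.\tag{3.4}$$

In Sections 4 and 5, $\omega$ and $C$ are polynomials in $Y$ or compact superpositions of plane waves $e^{iPY}$. Every order is then a finite sum of integrals, over compact domains, of a polynomial times $\exp i(tzy+\bar t\bar z\bar y+PY+QZ)$. These regular functions form an associative algebra [12], which $\mathrm d^*$ preserves.

## 4 Homotopy operators in an arbitrary background

Let $\omega(Y|x)$ and $\omega'(Y|x)$ be flat connections independent of $k,\bar k$. Consider

$$\Delta=\mathrm d+\mathcal D,\qquad \mathcal Df=\mathrm d_Xf+\omega*f-(-1)^{\deg f}f*\omega'.$$

The adjoint case is $\omega'=\omega$, and the twisted adjoint case is $\omega'=\omega(-y,\bar y)$. The spectral sequence of [3] inverts $\Delta$ by the series

$$\Delta^*=\mathrm d^*(1+\mathcal D\mathrm d^*)^{-1},\qquad \mathscr H=\pi(1+\mathcal D\mathrm d^*)^{-1}.\tag{4.1}$$

We now evaluate them.

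Put $\partial_A=\partial/\partial\zeta^A$, $L=Y+i\partial_Y$ and $R=Y-i\partial_Y$. By (2.2), $Y$ acts from the left as $L-i(1-\lambda)\partial$ and from the right as $R-i(1+\lambda)\partial$. Introduce the Weyl-ordered operators

$$\omega_\beta=\omega(L-i\beta\partial),\qquad \omega'_\beta=\omega'(R-i\beta\partial),$$

with $dx$ placed on the left. For every $\beta$ the first substitution is a homomorphism of the star product, and the second is an antihomomorphism. Their images commute. Set

$$\Delta(\beta,\beta')=\mathrm d+\mathrm d_X+\omega_\beta-\omega'_{\beta'},$$

so that $\Delta=\Delta(1-\lambda,1+\lambda)$.

With $\omega^A=\partial\omega/\partial Y_A$, define the even operators

$$M_\beta=-\frac12\,\omega^A_\beta\frac{\partial}{\partial\theta^A},\qquad M'_\beta=\frac12\,\omega'^A_\beta\frac{\partial}{\partial\theta^A}.\tag{4.2}$$

Since $\{\mathrm d,\partial/\partial\theta^A\}=-2i\partial_A$, we have $[\mathrm d,M_\beta]=-i\omega^A_\beta\partial_A=\partial_\beta\omega_\beta$. The commutator of $M_\beta$ with the rest of $\Delta(\beta,\beta')$ is proportional to the $Y_A$-derivative of $\mathrm d_X\omega+\omega*\omega$, and so vanishes. The same holds for $M'$. Thus

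$$\partial_\beta\Delta(\beta,\beta')=[\Delta(\beta,\beta'),M_\beta],\qquad \partial_{\beta'}\Delta(\beta,\beta')=[\Delta(\beta,\beta'),M'_{\beta'}].$$

Integrating gives $\Delta=U^{-1}\Delta(0,0)U$, where

$$U=\mathrm P\exp\Big(\int_0^{1-\lambda}M_\beta\,d\beta\Big)\;\mathrm P\exp\Big(\int_0^{1+\lambda}M'_\beta\,d\beta\Big)\tag{4.3}$$

and smaller $\beta$ stands to the left. Each $M$ lowers the degree in $\theta$, so (4.3) stops at the fourth order. For polynomial backgrounds $U$ is an explicit differential operator.

The operator $\Delta(0,0)-\mathrm d$ involves neither $\zeta$ nor $\theta$, so it anticommutes with $\mathrm d^*$. Also $U^{-1}\pi=\pi$. Hence $G=U^{-1}\mathrm d^*U$ obeys $\{\Delta,G\}=1-\pi U$.

It remains to identify $G$ with $\Delta^*$. The commutator $[\iota,M_\beta]$ contracts the symmetric tensor $\partial^2\omega/\partial Y_A\partial Y_B$ with two $\theta$-derivatives, so it is zero. Therefore $U$ commutes with $\iota$, and $\mathrm d^*G=\pi G=0$. By (3.2),

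$$G=\mathrm d^*\mathrm dG=\mathrm d^*(1-\pi U-G\Delta)-\mathrm d^*\mathcal DG=\mathrm d^*-\mathrm d^*\mathcal DG.$$

This says that $G=\Delta^*$. Then $\mathscr H=\pi(1-\mathcal DG)=\pi(1-\Delta G)=\pi U$. We have proved the following.

**Theorem 1.** *For all flat $\omega,\omega'$ as above and every $\lambda$,*

$$\Delta^*=U^{-1}\mathrm d^*U,\qquad \mathscr H=\pi U,\qquad \{\Delta,\Delta^*\}+\mathscr H=1.\tag{4.4}$$

To compare with [3], take $\lambda=0$ and $\omega=-\frac i4\phi^{AB}Y_AY_B$ with $\phi=\varpi+h$, where $\varpi$ is the Lorentz connection and $h$ the vierbein. The operators $M_\beta+M'_\beta$ then commute for different $\beta$, and

$$\log U_{ad}=-\tfrac12\phi^{AB}\partial_{Y^A}\partial_{\theta^B},\qquad \log U_{tw}=\big(-\tfrac12\varpi^{AB}\partial_{Y^A}+\tfrac i2h^{AB}Y_A+\tfrac14h^{AB}\partial_{Z^A}\big)\partial_{\theta^B}.$$

These are the two transformations of [3].

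## 5 Summation of the series

From now on $\lambda=-1$, so $\pi$ sets $Z=Y$. By the last relation in (2.2), the $\theta$-independent functions annihilated by $\pi$ form a right ideal. Equivalently,

$$\pi(f*g)=\pi(\pi(f)*g).\tag{5.1}$$

### 5.1 A family of vacua

Define

$$v_\alpha=(z-y)_\alpha\int_0^1dt\,t\,e^{itzy},\qquad \Lambda=\eta\,\theta^\alpha v_\alpha k+\bar\eta\,\bar\theta^{\dot\alpha}\bar v_{\dot\alpha}\bar k,$$

$$u_\alpha=-\eta\,(v_\alpha*\varkappa)k=-\eta\,(z-y)_\alpha\int_0^1dt\,(1-t)\,e^{itzy}k,$$

and similarly for dotted indices. For a parameter $\nu$ put

$$S_\nu=Z_A\theta^A+\nu\Lambda,\qquad \tilde Y=Y+\nu u.$$

These are the solutions linear in $\nu$ found in [12]. We check the properties that we need.

First,

$$\mathrm d(\theta^\alpha v_\alpha)=-i\theta_\alpha\theta^\alpha\int_0^1dt\,\partial_t(t^2e^{itzy})=-i\theta_\alpha\theta^\alpha\varkappa,$$

so $\mathrm d\Lambda=\Gamma$. Next, $e^{itzy}*(z-y)_\alpha=(1-2t)(z-y)_\alpha e^{itzy}$, so $v_\alpha*v_\beta$ is symmetric in its indices. This gives $\Lambda*\Lambda=0$ and $[\Lambda,u_\beta]=0$. Finally, (2.2) and $z_\alpha y_\beta-z_\beta y_\alpha=\epsilon_{\alpha\beta}\,zy$ give

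$$\mathrm du_\beta+[\Lambda,y_\beta]=2i\eta\,\theta_\beta\int_0^1dt\,\partial_t\big(t(1-t)e^{itzy}\big)k=0.$$

Hence

$$S_\nu*S_\nu=-i\theta_A\theta^A+\nu\Gamma,\qquad [S_\nu,\tilde Y]=[S_\nu,k]=[S_\nu,\bar k]=0.\tag{5.2}$$

A $\theta$-independent series in $\nu$ that commutes with $S_\nu$ and is annihilated by $\pi$ vanishes, because its lowest coefficient is $Z$-independent. By (5.1), $\pi(\tilde y_\alpha*\tilde y_\beta)=y_\alpha y_\beta+i\epsilon_{\alpha\beta}(1+\eta\nu k)$. Therefore

$$[\tilde y_\alpha,\tilde y_\beta]=2i\epsilon_{\alpha\beta}(1+\eta\nu k).\tag{5.3}$$

Dotted oscillators obey the analogous relation and commute with undotted ones.

Let $\sigma_\nu$ be the Weyl-ordered substitution $Y\to\tilde Y$, with Klein operators kept on the right. On plane waves it is the Dyson series

$$\sigma_\nu(e^{iPY})=\sum_{n\ge0}(i\nu)^n\int_{0<t_1<\dots<t_n<1}d^nt\;e^{it_1PY}*Pu*e^{i(t_2-t_1)PY}*\cdots*Pu*e^{i(1-t_n)PY}.\tag{5.4}$$

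Polynomials are obtained by differentiating in $P$. The image of $\sigma_\nu$ commutes with $S_\nu$.

For $P=(p,\bar p)$, the factors $p(z-y)$ and $\bar p(\bar z-\bar y)$ in $Pu$ commute with $PY$. So every term of (5.4) with $n\geq1$ lies in $\ker\pi$, and $\pi\sigma_\nu f=f$.

### 5.2 Substitution of a field for $\nu$

For $F(\nu)=\sum F_n\nu^n$ define the right substitution and its differential by

$$F[B]=\sum_nF_n*B^n,\qquad \mathcal L_F(T)=\sum_nF_n*\sum_{j<n}B^j*T*B^{n-1-j}.$$

Since $(F*G)[B]=\sum_n F_n*G[B]*B^n$, we have

$$\begin{aligned}(F*G)[B]&=F[B]*G[B]+\mathcal L_F\big([\,G[B],B\,]\big),\\ \mathrm d_X(F[B])&=(\mathrm d_XF)[B]+(-1)^{\deg F}\mathcal L_F(\mathrm d_XB).\end{aligned}\tag{5.5}$$

Let $\hat C(\nu)$ and $\hat\omega(\nu)$ be a $\theta$-independent zero-form and one-form with $[S_\nu,\hat C]=\{S_\nu,\hat\omega\}=0$. Define

$$B=\hat C[B],\qquad S=S_\nu[B]=Z_A\theta^A+\Lambda*B,\qquad W=\hat\omega[B].\tag{5.6}$$

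As formal series in $\hat C$, the first equation has a unique solution and $1-\mathcal L_{\hat C}$ is invertible.

Apply (5.5) to $[S_\nu,\hat C]=0$. The result is $(1-\mathcal L_{\hat C})[S,B]=0$, so $[S,B]=0$. Substitution in (5.2) then gives the first equation of (2.3). Substitution in $\{S_\nu,\hat\omega\}=0$ gives

$$\{S,W\}=-\Lambda*[W,B],\qquad\text{hence}\qquad \mathrm d_XS+\{W,S\}=-\Lambda*R_B.\tag{5.7}$$

For $\hat r=\mathrm d_X\hat C+[\hat\omega,\hat C]$ and $\hat f=\mathrm d_X\hat\omega+\hat\omega*\hat\omega$, the same rule gives

$$\hat r[B]=(1-\mathcal L_{\hat C})R_B,\qquad \hat f[B]=R_W+\mathcal L_{\hat\omega}R_B.\tag{5.8}$$

Thus (5.6) solves all of (2.3), (2.4) if and only if $\hat r[B]=\hat f[B]=0$.

### 5.3 Closed form

Now take $\hat C=\sigma_\nu C$ and $\hat\omega=\sigma_\nu\omega$. Their coefficients with $n\ge1$ lie in the right ideal $\ker\pi$. Therefore

$$\pi B=C,\qquad \pi W=\omega,\qquad \pi\mathcal L_{\hat C}=\pi\mathcal L_{\hat\omega}=0.$$

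For $\theta$-independent $f$ we have $\iota(\Lambda*f)=0$, because $(z-y)^\alpha(z-y)_\alpha=0$. Apply $1=\mathrm d^*\mathrm d+\mathrm d\mathrm d^*+\pi$ to $A=\Lambda*B$, $B$ and $W$. Using the first two equations of (2.3) and the first of (5.7), we obtain exactly (3.3). So (5.6) is the solution of the recursion.

Both $\hat r$ and $\hat f$ graded-commute with $S_\nu$. By (5.5), every space-time component $T$ of $\hat r[B]$ or $\hat f[B]$ obeys

$$Z_A\theta^A*T+\Lambda*T*B=T*S.\tag{5.9}$$

The term of $T$ of lowest order in $C$ is then $Z$-independent, so $\pi T=0$ implies $T=0$. By (5.8), $\pi\hat r[B]=\pi R_B$ and $\pi\hat f[B]=\pi R_W$. Hence (3.4) implies the full system.

To solve $B=\hat C[B]$, put

$$\langle F\rangle=\sum_{n\ge0}\frac1{n!}\,\partial_\nu^n\big(F*\hat C^n\big)\Big|_{\nu=0}.$$

The sum for $\langle G*(\nu-\hat C)\rangle$ telescopes to zero for any $G$. Right division gives

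$$F-F[B]=Q_F*(\nu-B),\qquad Q_F=\sum_nF_n*\sum_{j<n}\nu^jB^{n-1-j}.$$

In particular $\nu-\hat C=(1-Q_{\hat C})*(\nu-B)$, and the first factor is invertible. So $F-F[B]$ is a left multiple of $\nu-\hat C$, and $\langle F\rangle=F[B]*\langle1\rangle$. This is a noncommutative form of Lagrange inversion. We can now summarize.

**Theorem 2.** *For $\lambda=-1$ and arbitrary $\eta,\bar\eta$, the solution of (3.3) to all orders is*

$$B=\langle\nu\rangle*\langle1\rangle^{-1},\qquad W=\langle\sigma_\nu\omega\rangle*\langle1\rangle^{-1},\qquad S=Z_A\theta^A+\Lambda*B.\tag{5.10}$$

*These fields solve (2.3), (2.4) if and only if*

$$\mathrm d_X\omega+\pi(\omega*W)=0,\qquad \mathrm d_XC+\pi(\omega*B-C*W)=0.\tag{5.11}$$

No iterated homotopy remains in (5.10), and $S$ is exactly linear in $B$.

## 6 Convergence

### 6.1 Operator realization

Put $\mathbf a=(a,\bar a)=\frac12(Z-Y)$ and $\mathbf b=(b,\bar b)=\frac12(Z+Y)$. Formula (2.1) is the normal-ordered product of operators acting on functions $\psi(\mathbf a)$, with $\mathbf b_A=-i\partial/\partial\mathbf a^A$. The symbol of an operator $f$ is $e^{-i\mathbf{ba}}f(e^{i\mathbf{ba}})$. In particular,

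$$e^{iPY}:\ \psi\mapsto e^{-iP\mathbf a}\,\psi(\mathbf a-P),\qquad e^{itzy}:\ \psi\mapsto\psi\big((1-2t)a,\bar a\big).\tag{6.1}$$

For two-component spinors let $|\cdot|$ be the Euclidean norm, and put $|P|=|p|+|\bar p|$. Fix $0<\delta\le1$. For $1\le s<2$, let $X_s$ be the Banach space of functions holomorphic in the tube $|\mathrm{Im}\,a|,|\mathrm{Im}\,\bar a|<(3-s)\delta$, with norm

$$\|\psi\|_s=\sup\,e^{-s\delta|\mathrm{Re}\,\mathbf a|}\,|\psi(\mathbf a)|.$$

Let $\mathcal A$ be the Banach algebra of operators on $\bigcup_sX_s$ that are bounded on each $X_s$, uniformly in $s$. Its norm is the supremum of these operator norms. We adjoin $k,\bar k$ and add the norms of the Klein components. This is again a Banach algebra, since conjugation by a Klein operator is an isometry.

For $s<s'$, the operators $Y$ and $Z$ map $X_s$ continuously into $X_{s'}$. So does any product of them with elements of $\mathcal A$. The symbol of such a product is holomorphic in the tube $\mathcal T$ where the imaginary parts of $a,\bar a,b,\bar b$ all have norm less than $\delta$. Convergence of operators $X_s\to X_{s'}$ implies locally uniform convergence of their symbols in $\mathcal T$.

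The symbol determines the operator. Indeed, for $\psi\in X_s$ the function $\psi\exp(-\varepsilon\sum_A(\mathbf a^A)^2)$ tends to $\psi$ in $X_{s'}$ as $\varepsilon\to0$. It is also a Fourier integral of plane waves that converges in $X_{s'}$. We may therefore define the star product of these symbols by composition, which agrees with (2.1) on regular functions. Integrals of operators below converge on each $\psi\in X_s$ in the norm of $X_{s'}$.

### 6.2 Estimates

For real $P$, (6.1) gives $\|e^{iPY}\|\le e^{(3-s)\delta|P|+s\delta|P|}=e^{3\delta|P|}$. Also $\|\varkappa\|=1$.

The key point is that $v_\alpha$ is bounded, although it contains the unbounded factor $a_\alpha$. The dilations in (6.1) compensate for this factor. With $\rho=|\mathrm{Re}\,a|$ and $p$ real,

$$\|pv\|\le\sup_{\rho\ge0}\,2|p|(\rho+2\delta)\int_0^1dt\,t\,e^{-\delta(1-|1-2t|)\rho}\le\frac{3|p|}{\delta}.$$

Here we used that the integral equals $\int_0^{1/2}e^{-2\delta t\rho}dt\le\min\big(\frac12,\frac1{2\delta\rho}\big)$.

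Hence $\|Pu\|\le3|P|/\delta$, and the coefficient of $\nu^n$ in (5.4) has norm at most

$$e^{3\delta|P|}\,\frac{(3|P|/\delta)^n}{n!}.\tag{6.2}$$

The series (5.4) therefore converges. It commutes with $S_\nu$, as one sees by differentiating $e^{itP\tilde Y}*S_\nu*e^{i(1-t)P\tilde Y}$ in $t$.

Consider data given by complex measures on real momenta,

$$C=\sum_{i,j=0}^1\int_{\mathbb R^4}\mu_{ij}(dP)\,e^{iPY}k^i\bar k^j,\qquad |C|_\delta=\sum_{i,j}\int e^{6\delta|P|}\,|\mu_{ij}|(dP).\tag{6.3}$$

This is a choice of function class and not of space-time signature. It contains, for example, all polynomials times a Gaussian that decays for real $Y$. By (6.2), the convex function $\varphi(r)=\sum_n\|\hat C_n\|r^n$ obeys $\varphi(\delta^2)\le|C|_\delta$.

Let $B^{(m)}$ be the term of order $m$ in $C$, and let $\beta_M=\sum_{m\le M}\|B^{(m)}\|$. The equation $B=\hat C[B]$ gives $\beta_M\le\varphi(\beta_{M-1})$. If $|C|_\delta\le\delta^2$, induction gives $\beta_M\le\delta^2$ for all $M$.

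Put $q=|C|_\delta/\delta^2$ and apply this bound to $C/q$. Together with $W=\hat\omega[B]$, it yields

$$\sum_m q^{-m}\|B^{(m)}\|\le\delta^2,\qquad \sum_mq^{-m}\|W^{(m)}\|\le|\omega|_\delta,\tag{6.4}$$

where the second bound holds for each space-time component. If $\omega$ is polynomial, then $\hat\omega$ is polynomial in $\nu$, and $W$ is a finite sum of fixed operators times powers of $B$. So all the series converge for $q<1$.

The $n$-th term of $\langle1\rangle$ has norm at most $q^n$. Thus for $q<\frac12$ the inverse in (5.10) also exists as a Neumann series.

### 6.3 The sums solve the equations

Section 5 used formal arguments in two places, which we now replace. Assume $q<1$.

The first is the invertibility of $1-\mathcal L_{\hat C}$. Let $r_*<\delta^2$ be the least nonnegative fixed point of $\varphi$. Then $\|B\|\le r_*$, and convexity gives

$$\|\mathcal L_{\hat C}\|\le\varphi'(r_*)\le\frac{\varphi(\delta^2)-r_*}{\delta^2-r_*}<1.$$

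This bound holds on $\mathcal A$ and also on operators $X_s\to X_{s'}$, since $\mathcal L_{\hat C}$ only multiplies by elements of $\mathcal A$. The implicit function theorem then shows that $B$ is continuously differentiable in $x$ whenever $C$ is.

The second is the claim that (5.9) and $\pi T=0$ imply $T=0$. Apply $\iota$ to (5.9). The term with $\Lambda$ drops out, and $\mathbf a^A*Z_A=-iN$, where $N$ is the Euler operator in $\mathbf a$. We get

$$-iN*T=\sum_A\mathbf a^A*T_{(A)}*S_A,$$

where $S=\theta^AS_A$ and $T_{(A)}$ differs from $T$ only in the signs of its Klein components.

Suppose that all Klein components of $T$ map every $\psi$ to a function vanishing to order $n\ge1$ at $\mathbf a=0$. Then the right side produces functions vanishing to order $n+1$. Since $N$ multiplies the leading term by $n$, the same holds for $T$. The case $n=1$ follows from $\pi T=0$ and the approximation by plane waves. By induction and holomorphy, $T=0$.

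The rest of Section 5 uses only associativity and absolute convergence. We have proved the following.

**Theorem 3.** *Let $|C|_\delta<\delta^2$ for some $0<\delta\le1$. Let each component of $\omega$ be the sum of a polynomial and a function of finite norm (6.3). Then the perturbation series (3.3) with $\lambda=-1$ converges geometrically to master fields holomorphic in $\mathcal T$. The series of vertices in (5.11) converge locally uniformly for $|\mathrm{Im}\,y|,|\mathrm{Im}\,\bar y|<\delta$.*

*If $\omega$ and $C$ are continuously differentiable in $x$ in these norms, with the polynomial part of bounded degree, the sums solve (2.3), (2.4) if and only if (5.11) holds.*

### 6.4 Complex momenta

The reality of the momenta cannot simply be dropped. Take $\eta=1$, $\bar\eta=0$ and

$$\omega=e^{ipy}dx,\qquad C=\varepsilon\,c(\bar y)\,k,\qquad c=e^{i\bar p\bar y}+e^{i\bar p'\bar y},\qquad \bar p\bar p'=i,$$

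with $p\neq0$. Then $\hat C=C=B$ and $W^{(n)}=\hat\omega_n*C^n$.

Since $e^{i\bar p\bar y}*e^{i\bar p'\bar y}=e^{-i\bar p\bar p'}e^{i(\bar p+\bar p')\bar y}$, the value $c^n(0)$ is a sum of positive terms. One of them is $e^{\lfloor n^2/4\rfloor}$.

By (5.4) and (6.1), the symbol of $\hat\omega_n$ at $b=0$ starts with $(pa)^n$. The coefficient has modulus

$$\frac1{n!}\prod_{j<n}2\int_0^1dt\,(1-t)(1-2t)^j\ \ge\ \frac1{n!\,(n+1)!}.$$

So $W^{(n)}$ has a Taylor coefficient of degree $n$ and modulus at least $|\varepsilon|^ne^{\lfloor n^2/4\rfloor}/(n!\,(n+1)!)$. By the Cauchy estimates, for $\varepsilon\ne0$ the series converges uniformly in no neighbourhood of the origin.

## 7 Applications

### 7.1 Free equations and higher orders

In any even flat background $\omega$ independent of the Klein operators, Theorem 1 gives the linearized equation for the physical gauge fields at once:

$$\mathrm d_X\omega_1+\{\omega,\omega_1\}=\pi U(C*\Gamma).$$

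For the $AdS_4$ connection $\phi$ and $\lambda=-1$ we can go to all orders. By (5.3), the Lorentz generators built from $\tilde Y$ obey undeformed relations. Only the square of the vierbein is deformed, so $\hat\phi=\sigma_\nu\phi$ obeys

$$\mathrm d_X\hat\phi+\hat\phi*\hat\phi=\nu\,\sigma_\nu H,\qquad H=-\tfrac i4\big(\eta\,h_\alpha{}^{\dot\alpha}h^{\alpha\dot\beta}\bar y_{\dot\alpha}\bar y_{\dot\beta}\,k+\bar\eta\,h^\alpha{}_{\dot\alpha}h^{\beta\dot\alpha}y_\alpha y_\beta\,\bar k\big).\tag{7.1}$$

By (5.8), the sum of all vertices with two background one-forms in the first equation of (5.11) is therefore $\pi(H*B)$.

Its linear term is $H*C$. As with any change of homotopy, this differs from the canonical form of the Central on-shell theorem by a redefinition of $\omega_1$ linear in $C$.

### 7.2 Exact solutions near $AdS_4$

We now also sum the dependence on $x$. Use normal coordinates, in which

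$$\phi=e^{-\xi}*\mathrm d_Xe^{\xi},\qquad \xi=-\tfrac i2x^{\alpha\dot\alpha}y_\alpha\bar y_{\dot\alpha}.$$

Take $\delta=1$ and $|\nu|\le1$. Below, $K$ denotes constants independent of the degrees and of $\nu$. Define

$$g_A=\frac1{2\sqrt\pi}\int_{\mathbb R}dp\;e^{-p^2/4}\,e^{ip\tilde Y_A},\qquad E=g_1*g_2*g_{\dot1}*g_{\dot2}.$$

We claim that, for monomials $M,M'$ in $\tilde Y$ of total degree $n$,

$$\|M*E*M'\|\le K^{n+1}n^{n/2}.\tag{7.2}$$

The Cauchy estimate on a circle of radius $\sqrt j$ gives $|\partial_p^je^{-p^2/4}|\le K^jj^{j/2}e^{-p^2/8}$. Integration by parts and (6.2) then give $\|\tilde Y_A^j*g_A\|\le K^{j+1}j^{j/2}$.

By (5.3),

$$[e^{ip\tilde y_1},\tilde y_2]=-2p\Big(e^{ip\tilde y_1}+\eta\nu\int_0^1dt\,e^{i(2t-1)p\tilde y_1}k\Big).$$

The term containing $\nu$ is odd in $p$, so $[g_1,\tilde y_2]=-4i\,\tilde y_1*g_1$. The other pairs behave in the same way. Monomials therefore pass through each $g_A$ by a fixed linear substitution.

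Move all undotted oscillators between $g_1$ and $g_2$, and order them with $\tilde y_1$ on the left. Do the same for the dotted ones. The substitutions cost a factor $K^n$. Ordering a monomial gives at most $n^{2r}/r!$ terms with $r$ contractions, and each contraction has norm at most $4$. Klein operators only change signs. The total is at most

$$K^{n+1}\sum_r\frac{(4n^2)^r}{r!}\,n^{(n-2r)/2}\le K^{n+1}e^{4n}n^{n/2},$$

which proves (7.2).

Let $c$ be a polynomial in $Y$, linear in $k$ and $\bar k$. As formal series in $x$, put

$$g=e^{\sigma_\nu\xi},\qquad \omega_0=g^{-1}*\mathrm d_Xg,\qquad m=\nu^{-1}(\hat\phi-\omega_0).$$

The last definition makes sense because $\omega_0=\phi$ at $\nu=0$. Set

$$\hat C=\varepsilon\,g^{-1}*\sigma_\nu(c)*E*g,\qquad \hat\omega=\hat\phi-m*\hat C=\omega_0+m*(\nu-\hat C).$$

Both graded-commute with $S_\nu$.

The connection $\omega_0$ is flat, and its covariant derivative $D_0$ annihilates $\hat C$. Equation (7.1) reads $D_0m+\nu\,m*m=\sigma_\nu H$. It follows that

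$$\hat r=[m,\hat C]*(\nu-\hat C),\qquad \hat f=(\sigma_\nu H-m*\hat C*m)*(\nu-\hat C).\tag{7.3}$$

Consider a product of one factor $E$ with a fixed number of factors $g^{\pm1}$, $\mathrm d_Xg$, $\hat\phi$ and $\sigma_\nu(c)$. Its term of order $n$ in $x$ consists of monomials of degree at most $2n+n_0$, with $n_0$ fixed, placed around $E$. Their coefficients have total size at most $K^{n+1}|x|^n/n!$. By (7.2), the series converges in $\mathcal A$ for small complex $x$, uniformly in $\nu$.

Division by $\nu$ preserves such bounds, by the maximum principle. Hence $\hat C$, $m*\hat C$, $\hat C*m$ and $m*\hat C*m$ are holomorphic in $(x,\nu)$ with values in $\mathcal A$, and (7.3) holds for the sums.

For small $\varepsilon$ we have $\sum_n\|\hat C_n\|2^{-n}<\frac12$. The majorant and contraction arguments of Sections 6.2 and 6.3 then apply with $\frac12$ in place of $\delta^2$. Since $(\nu-\hat C)[B]=0$, (7.3) gives $\hat r[B]=\hat f[B]=0$. So (5.6) is an exact solution.

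It has no topological fields. Indeed, under $(k,\bar k,\nu)\to(-k,-\bar k,-\nu)$ the family $\hat C$ is odd and $\hat\omega$ is even. So $B$ is odd and $W$ is even in the Klein operators.

At first order in $\varepsilon$, $B$ is the free field with initial value $c*E_0$. Here $E_0=E|_{\nu=0}$ is a Gaussian with $E_0(0)=1/5$. The space of such initial values is stable under left and right star multiplication by $Y$, hence under pointwise multiplication by $Y$. It therefore contains every polynomial times $E_0$, and every finite Taylor jet is attained. We conclude as follows.

**Theorem 4.** *Prescribe finitely many Taylor coefficients in $Y$ of a physical free zero-form on $AdS_4$ at $x=0$. Then (2.3), (2.4) have a family of exact solutions, holomorphic for $(Z,Y)\in\mathcal T$ and small $x,\varepsilon$, with*

$$W=\phi+O(\varepsilon),\qquad B=\varepsilon\,C_1+O(\varepsilon^2),$$

*where $C_1$ is a free field with the prescribed coefficients.*

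## 8 Conclusion

The single-integral formulae of [3] hold in every flat HS background, with the exponential replaced by a terminating ordered exponential. For the homotopy centred at $Z=Y$, the nonlinear recursion is solved by (5.10), with both couplings $\eta$ and $\bar\eta$ present. Its series converges under the explicit condition $|C|_\delta<\delta^2$, which we do not claim to be optimal.

Three questions remain open.

- Convergence is proved for $\lambda=-1$ only. We have no such result for the conventional homotopy.
- Hermitian conjugation sends $\lambda$ to $-\lambda$, so our solutions belong to the complexified equations. Imposing the standard reality conditions needs a further gauge transformation, which we have not constructed.
- Convergence in $C$ is distinct from locality. We do not claim that the vertices (5.11) are spin-local or that they give finite boundary correlators [11, 16]. Theorem 4 is local in space-time.

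## References

1. I. R. Klebanov, A. M. Polyakov, *AdS dual of the critical O(N) vector model*, hep-th/0210114.
2. M. A. Vasiliev, *More on equations of motion for interacting massless fields of all spins in (3+1)-dimensions*, Phys. Lett. B285 (1992) 225.
3. V. E. Didenko, N. G. Misuna, M. A. Vasiliev, *Perturbative analysis in higher-spin theories*, arXiv:1512.04405.
4. O. A. Gelfond, M. A. Vasiliev, *Homotopy operators and locality theorems in higher-spin equations*, arXiv:1805.11941.
5. V. E. Didenko, O. A. Gelfond, A. V. Korybut, M. A. Vasiliev, *Homotopy properties and lower-order vertices in higher-spin equations*, arXiv:1807.00001.
6. V. E. Didenko, O. A. Gelfond, A. V. Korybut, M. A. Vasiliev, *Limiting shifted homotopy in higher-spin theory and spin-locality*, arXiv:1909.04876.
7. M. A. Vasiliev, *Differential contracting homotopy in higher-spin theory*, arXiv:2307.09331.
8. A. A. Tarusov, K. A. Ushakov, M. A. Vasiliev, *Shifted homotopy analysis of the linearized higher-spin equations in arbitrary higher-spin background*, arXiv:2212.01908.
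9. D. A. Valerev, *Towards all-order locality in the higher-spin holomorphic zero-form sector*, arXiv:2609.24956.
10. V. E. Didenko, *On holomorphic sector of higher-spin theory*, arXiv:2209.01966; A. Sharapov, E. Skvortsov, R. Van Dongen, *Chiral higher spin gravity and convex geometry*, arXiv:2209.01796.
11. A. Sharapov, E. Skvortsov, *On a reasonably local higher-spin gravity dual to Chern–Simons vector-models*, arXiv:2612.45475.
12. S. F. Prokushkin, M. A. Vasiliev, *Higher-spin gauge interactions for massive matter fields in 3D AdS space-time*, hep-th/9806236.
13. A. Sharapov, E. Skvortsov, *Formal higher spin gravities*, arXiv:1901.01426.
14. C. Iazeolla, E. Sezgin, P. Sundell, *On exact solutions and perturbative schemes in higher spin theory*, arXiv:1711.03550.
15. Yu. A. Tatarenko, *On functional classes in higher-spin theory*, arXiv:2610.39851.
16. N. Boulanger, P. Kessel, E. D. Skvortsov, M. Taronna, *Higher spin interactions in four dimensions: Vasiliev versus Fronsdal*, arXiv:1508.04139.
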